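# Secrecy capacity as a lossy flow: arbitrary networks with a local wiretapper, and layered networks with limited randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Hayashi computed secrecy capacities of lines and of symmetric layered networks in which an eavesdropper taps some of the edges entering each node. For one source and deterministic relays, we determine the capacity region of every directed network of this kind. Cycles, unequal capacities, arbitrary tap families at each node and limited source randomness are all allowed. For the layered networks, under a divisibility condition, we determine the region for any depth, any numbers of sources and terminals, and any randomness budgets at the relays. Without that condition we determine it within a factor smaller than 2. This also corrects three formulas of Cai and Hayashi. Our converses hold for nonlinear codes under weak secrecy. Our codes are linear and perfectly secret against adaptive and active attacks.

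## 1. Previous results and what is new

Suppose edges have unit capacity, only the source has randomness, and the eavesdropper Eve taps any $r$ edges. Then the secrecy capacity is the minimum cut minus $r$ (Cai and Yeung [2]). Chaudhuri, Langberg and Effros [5] treat this wiretapper when a single, arbitrary node generates keys.

For other wiretap families, Cui, Ho and Kliewer [3] gave linear-programming inner bounds. They also showed that the cut-set bound is not tight and that computing the capacity is NP-hard. With randomness at the relays, the general problem is as hard as multiple-unicast network coding [4].

Call Eve *local* if she chooses, separately at each node, an allowed set of its incoming edges. The best exact results I know for this model are those of Cai and Hayashi [1]. In the numbering of the arXiv version, they cover:

- a line of bundles of unit edges, with limited relay randomness (Theorem 3);
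- symmetric complete layered networks with deterministic relays (Theorems 6 and 9);
- the same networks with unlimited relay randomness, for two or three hops only and under a divisibility condition (Theorems 7, 8, 10 and 11).

They ask for a general theory behind these formulas. A related result for lines of erasure channels is in [6]. Later work treats one-shot codes [7, 9] and key dissemination [8], and to my knowledge does not extend these capacity results.

The new results are as follows.

1. **Theorem 1** gives the exact region for every single-source network with a local wiretapper and deterministic relays. The main new step is the converse, an entropy potential that is tracked one transmission at a time.
2. **Corollary 2** extends Theorem 3 of [1] by replacing each bundle with an arbitrary network.
3. **Theorem 3** treats the layered networks at every depth, with several sources and arbitrary relay randomness. It shows that Theorems 8, 9 and 11 of [1] are false as stated. Section 6 gives counterexamples.

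The constructions use coset coding [10] and source precoding with key cancellation [3]. The recursion in Section 5 is related to the redistribution of secret shares [12]. Averaging over a random wiretap set is taken from [1].

## 2. Model and results

### 2.1 Codes

A network is a finite loopless directed multigraph $(V,E)$, possibly with cycles. Edge $e$ carries $c_e<\infty$ bits per use. The messages are independent and uniform. Each is known to one source and demanded by one node, and $M$ denotes the tuple of all messages.

Node $v$ has a randomness budget $\gamma_v\in[0,\infty]$. In a code of block length $n$, it holds a private finite-valued variable $K_v$ with $H(K_v)\le n\gamma_v$. The messages and the $K_v$ are mutually independent.

A code is a fixed finite sequence of transmissions. In each one, the tail of an edge sends a function of everything it knows. The alphabet sizes used on $e$ have product at most $2^{nc_e}$. We write $Y_W$ for everything sent on the edge set $W$. Eve taps one set from a family $\mathcal W$.

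We use two capacity regions.

- $\mathcal C_{\rm weak}$ consists of the limiting rate vectors of code sequences with $n\to\infty$, vanishing error probability, and $\max_{W\in\mathcal W}I(M;Y_W)=o(n)$.
- $\mathcal C_{\rm lin}$ is the closure of the set of rate vectors of zero-error linear codes that are perfectly secret against adaptive and active attacks. In such an attack, Eve chooses edges using her earlier observations and may overwrite their contents. The attacked edges must all lie in one member of $\mathcal W$. As in [1], correct decoding is required only when nothing is overwritten.

Clearly $\mathcal C_{\rm lin}\subseteq\mathcal C_{\rm weak}$. For given budgets, every capacity notion of [1] lies between the two. We normalise the edge capacity $\log d$ of [1] to 1.

### 2.2 Arbitrary networks

For each node $v$, let $\mathcal W_v$ be any nonempty family of subsets of its incoming edges $\mathrm{In}(v)$. The local wiretapper has
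$$\mathcal W=\Big\{\bigcup_v W_v: W_v\in\mathcal W_v\Big\}.$$

There is one source $s$. Each node $v\ne s$ demands its own message $M_v$ of rate $R_v\ge0$, with $R_v=0$ for a pure relay. Put $R=\sum_{v\ne s}R_v$ and, by convention, $R_s=-R$.

For $f\in\mathbb R_{\ge0}^E$, write $f(S)=\sum_{e\in S}f_e$ and
$$\phi_v(f)=\min_{W\in\mathcal W_v}f(\mathrm{In}(v)\setminus W).$$
Call $f$ a *secure flow* for the rate vector if $0\le f_e\le c_e$ for all $e$ and
$$f(\mathrm{Out}(v))+R_v\le\phi_v(f)+\gamma_v\qquad\text{for all }v\in V. \tag{1}$$

**Theorem 1.**

(a) Every vector in $\mathcal C_{\rm weak}$ has a secure flow.

(b) Suppose a rate vector has a secure flow with acyclic support such that
$$\phi_v(f)\ge\min\{R,\ f(\mathrm{Out}(v))+R_v\}\qquad\text{for all }v\ne s. \tag{2}$$
Then the vector lies in $\mathcal C_{\rm lin}$.

(c) If $\gamma_v=0$ for all $v\ne s$, then for every $\gamma_s$,
$$\mathcal C_{\rm lin}=\mathcal C_{\rm weak}=\{\text{rate vectors that have a secure flow}\}.$$

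Condition (1) is a system of linear inequalities. If Eve taps any $r_v$ edges entering $v$, then
$$\phi_v(f)=\max_{z\ge0}\Big(\sum_{e\in\mathrm{In}(v)}\min(f_e,z)-r_vz\Big).$$
Indeed, every $z$ gives a lower bound on $\phi_v(f)$. Equality holds when $z$ is the $(r_v+1)$-st largest incoming value, or $0$ if there is none. In this case the region in (c) is described by a linear program of size $O(|V|+|E|)$, so capacities can be computed in polynomial time.

Next, join networks $G_1,\dots,G_L$ in series. Within $G_j$, the entry node $v_{j-1}$ has no incoming edge and the exit node $v_j$ has no outgoing edge. The networks are otherwise disjoint. The source $v_0$ has unlimited randomness, and the only destination is $v_L$. The nodes $v_1,\dots,v_{L-1}$ have arbitrary budgets, and all other nodes have budget zero.

Let $C_j(g)$ be the maximum of $\phi_{v_j}(f)$ over $0\le f\le c$ on $G_j$, subject to $f(\mathrm{Out}(v_{j-1}))\le g$ and to $f(\mathrm{Out}(v))\le\phi_v(f)$ at the interior nodes.

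**Corollary 2.** Under both capacity notions, the series network has capacity $\min_j\Theta_j$, where
$$\Theta_1=C_1(\infty),\qquad \Theta_{j+1}=C_{j+1}(\Theta_j+\gamma_{v_j}).$$

For a bundle of $k_j$ unit edges of which $r_j$ are tapped, $C_j(g)=(1-r_j/k_j)\min(k_j,g)$. This special case is Theorem 3 of [1].

### 2.3 Layered networks

These are the homogeneous multiple multicast relay networks of [1]. There are layers $V_0,\dots,V_L$ with $L\ge2$ and $|V_j|=b_j$. In hop $j$, each node of $V_{j-1}$ is joined to each node of $V_j$ by a bundle of $k_j$ unit edges.

In hop 1, Eve taps $r_1$ edges of every bundle. In hop $j\ge2$, she taps $r_j$ of the edges entering each node of $V_j$.

The $a=b_0$ sources have unlimited randomness. Each relay in $V_j$, $1\le j<L$, has budget $\gamma_j$. Source $\alpha$ sends terminal $\beta\in V_L$ a message of rate $R_{\alpha\beta}$. Write
$$R_\alpha=\sum_\beta R_{\alpha\beta},\qquad R^\beta=\sum_\alpha R_{\alpha\beta},\qquad R=\sum_\alpha R_\alpha .$$
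Put $m_1=k_1-r_1$ and $P=b_1m_1$. For $j\ge2$, put
$$m_j=b_{j-1}k_j-r_j,\qquad \rho_j=\frac{m_j}{b_{j-1}k_j}.$$
Assume all $m_j>0$, since otherwise Eve sees a whole hop.

Given $\sigma_1,\dots,\sigma_{L-1}\in(0,1]$ and $\sigma_L=1$, define
$$\Delta=\sum_\alpha\frac{(R_\alpha-\sigma_1P)^+}{1-\sigma_1}\qquad(\Delta=0\text{ if }\sigma_1=1),$$
$$\Phi_1=aP-\Delta,\qquad \Phi_{j+1}=\min\{b_{j+1}m_{j+1},\ \rho_{j+1}(\Phi_j+b_j\gamma_j)\}.$$
Let $\mathcal R(\sigma)$ be the set of nonnegative rate vectors satisfying
$$R_\alpha\le P\ \ \forall\alpha,\qquad R^\beta\le m_L\ \ \forall\beta,\qquad R\le\sigma_j\Phi_j\ \ (1\le j\le L).$$
For $1\le j<L$, set
$$\sigma_j^-=\frac{\max\{m_{j+1}/k_{j+1},\,1\}}{b_j},\qquad \sigma_j^+=\frac{\lceil m_{j+1}/k_{j+1}\rceil}{b_j}.$$

**Theorem 3.** For all parameters,
$$\lambda\,\mathcal R(\sigma^+)\subseteq\mathcal R(\sigma^-)\subseteq\mathcal C_{\rm lin}\subseteq\mathcal C_{\rm weak}\subseteq\mathcal R(\sigma^+),\qquad \lambda=\min_j\frac{\sigma_j^-}{\sigma_j^+}>\frac12 .$$
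The last four regions coincide if every relay layer $j$ satisfies at least one of the following:

(i) $k_{j+1}$ divides $r_{j+1}$;

(ii) $m_{j+1}\le k_{j+1}$, which always holds if $b_j=1$;

(iii) $\gamma_j=0$ and, if $j=1$, also $a=1$.

In particular, the region is exact for every such network without parallel edges.

As another example, take one source and unlimited relay randomness, with (i) or (ii) in every layer. The region is then
$$R^\beta\le m_L,\qquad R\le\min_{1\le j<L}m_j\lceil m_{j+1}/k_{j+1}\rceil. \tag{3}$$
So each hop pays only for its own taps and those of the next hop. With deterministic relays, it pays for the taps of all later hops.

### 2.4 Three standard tools

**Extraction** [10]. If $q\ge N\ge x$, there is an $N\times x$ Vandermonde matrix $\Lambda$ over $\mathbb F_q$ in which any $x$ rows are independent. For a uniform row vector $y$, the vector $y\Lambda$ is uniform and independent of any $N-x$ coordinates of $y$.

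We take $q$ to be a large power of 2 and call $\log_2q$ network uses a *slot*. Rates in bits per use then equal rates in symbols per slot.

**Reduction to fixed passive attacks** [1, 11]. A linear code with $I(M;Y_W)=0$ for all $W\in\mathcal W$ is perfectly secret against adaptive and active attacks.

To see this, fix Eve's coins. A complete view $z$ determines the edges she attacked and the differences she added. By linearity and induction along her observations, she obtains $z$ exactly when the symbols that the undisturbed code would send on those edges equal a vector determined by $z$. The probability of this event does not depend on $M$.

**Sampling** (the Han–Shearer inequality). Let $F$ be submodular on the subsets of $[N]$, with $F(\emptyset)=0$. If a random set $T$ contains each element with probability exactly $p$, then
$$\mathbb E\,[F([N])-F(T)]\le(1-p)F([N]). \tag{4}$$
This follows by averaging the inequality $F(T)\ge\sum_{i\in T}\big(F([i])-F([i-1])\big)$.

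## 3. Proof of Theorem 1 and Corollary 2

### 3.1 The entropy potential

**Lemma 4.** Let $\pi_v\ge0$, with $\pi_v=0$ whenever $\gamma_v=\infty$, and use the convention $0\cdot\infty=0$. Let $W_v\in\mathcal W_v$ be independent random sets. Put $W=\bigcup_vW_v$ and $p_e=\Pr(e\in W)$. Then every vector in $\mathcal C_{\rm weak}$ satisfies
$$\sum_{v\in V}\pi_v(R_v-\gamma_v)\le\sum_{e=(u,v)}c_e\big((1-p_e)\pi_v-\pi_u\big)^+. \tag{5}$$

*Proof.* At any moment of the protocol, let $X_v$ be everything node $v$ knows, and let $Z$ be everything sent so far on $W$. Put $S_\theta=\{v:\pi_v>\theta\}$. For each fixed value of $W$, define
$$\Psi_W=\int_0^\infty H(X_{S_\theta}\mid Z)\,d\theta .$$

Consider one transmission $Y$ on an edge $e=(u,v)$. Using the values of $X_v$ and $Z$ just before it, put
$$h_W=H(Y\mid X_v,Z).$$
The variable $X_v$ contains everything previously sent on $\mathrm{In}(v)$. Hence $h_W$ does not depend on $W_v$, and so it is independent of the event $\{e\in W\}$.

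Suppose $e\notin W$. The integrand changes only if $v\in S_\theta$ and $u\notin S_\theta$, that is, if $\pi_u\le\theta<\pi_v$. It then grows by $H(Y\mid X_{S_\theta},Z)\le h_W$. So $\Psi_W$ grows by at most $(\pi_v-\pi_u)^+h_W$.

Suppose $e\in W$. The integrand becomes $H(X_{S_\theta}\mid Z,Y)$, so it falls by $I(X_{S_\theta};Y\mid Z)\ge0$. For $\theta<\pi_u$, the symbol $Y$ is a function of $X_{S_\theta}$, and the fall equals $H(Y\mid Z)\ge h_W$. So $\Psi_W$ falls by at least $\pi_uh_W$.

By the independence noted above, $\mathbb E\Psi_W$ grows by at most
$$\big[(1-p_e)(\pi_v-\pi_u)^+-p_e\pi_u\big]\,\mathbb Eh_W\le\big((1-p_e)\pi_v-\pi_u\big)^+H(Y).$$
Summing over all transmissions, the total growth is at most $n$ times the right side of (5).

At the start of the protocol,
$$\Psi_W\le\sum_v\pi_vH(X_v)\le n\pi_sR+n\sum_v\pi_v\gamma_v+o(n).$$
At the end, let $M_S$ denote the messages demanded by the nodes of $S$. Secrecy and Fano's inequality give
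$$H(X_S\mid Z)\ge H(M_S\mid Z)-H(M_S\mid X_S)\ge n\sum_{v\in S\setminus\{s\}}R_v-o(n).$$
Integrating over $\theta$ gives $\Psi_W\ge n\sum_{v\ne s}\pi_vR_v-o(n)$. Comparing the start with the end proves (5). ∎

### 3.2 Proof of (a)

Suppose a vector in $\mathcal C_{\rm weak}$ has no secure flow. For $f$ in the box $0\le f\le c$, consider the vector with coordinates
$$d_{v,U}(f)=f(\mathrm{Out}(v))+R_v-\gamma_v-f(\mathrm{In}(v)\setminus U),\qquad \gamma_v<\infty,\ U\in\mathcal W_v .$$
These vectors form a compact convex set disjoint from the nonpositive orthant. By separation, there are $y_{v,U}\ge0$ with $\sum y_{v,U}d_{v,U}(f)>0$ on the whole box.

Put $\pi_v=\sum_Uy_{v,U}$, with $\pi_v=0$ if $\gamma_v=\infty$. Let $W_v=U$ with probability $y_{v,U}/\pi_v$, independently over $v$. If $\pi_v=0$, choose $W_v$ arbitrarily. The strict inequality becomes
$$\sum_v\pi_v(R_v-\gamma_v)>\sum_{e=(u,v)}f_e\big((1-p_e)\pi_v-\pi_u\big).$$
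Maximising the right side over the box contradicts (5). ∎

### 3.3 Proof of (b)

**Reductions.** Assume $R>0$, and replace infinite budgets by large finite ones. At each node, fix which term attains the minimum in (2). Conditions (1) and (2) are then homogeneous linear inequalities with integer coefficients in $(f,(R_v),\gamma)$.

We can therefore approximate the given solution by a rational one with the same zero coordinates. Multiplying by a rational $1-\varepsilon$ keeps it within the original capacities and budgets. By using a block of sufficiently many slots, we may assume that all these quantities are integer numbers of symbols.

Order the nodes topologically with respect to the support of $f$. By induction, a node $v$ preceding $s$ receives no flow, so (2) forces $f(\mathrm{Out}(v))+R_v=0$. We may thus put $s$ first. Then $\phi_s(f)=0$, and (1) gives $f(\mathrm{Out}(s))-R\le\gamma_s$.

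**The code.** Edge $e$ carries $f_e$ symbols. The source sends a vector $O_s$ of length $f(\mathrm{Out}(s))$.

For $v\ne s$, put $x_v=\phi_v(f)$ and $o_v=f(\mathrm{Out}(v))+R_v$. Node $v$ applies extraction to its incoming symbols and obtains $A_v\in\mathbb F_q^{x_v}$. It then forms $O_v\in\mathbb F_q^{o_v}$ as follows.

- If $o_v\le x_v$, it keeps the first $o_v$ coordinates of $A_v$.
- Otherwise it draws a vector $K_v$ of $o_v-x_v\le\gamma_v$ uniform symbols. It applies to $(A_v,K_v)$ a linear bijection, chosen below.

It splits $O_v$ into its outgoing symbols and its decoded output $M_v$.

**Secrecy.** Suppose for now that $O_s$ is uniform, and fix $W\in\mathcal W$. Process the nodes in order. The *frontier* consists of the symbols on edges from processed to unprocessed nodes, together with the outputs $M_v$ of processed nodes. We claim that the frontier is uniform and independent of the tapped symbols entering processed nodes.

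This holds once $s$ is processed. At the next node $v$, condition on the earlier taps and on the part of the frontier that does not enter $v$. The symbols entering $v$ are then uniform, and at least $x_v$ of them are untapped. So $A_v$ remains uniform after we also condition on the taps at $v$. Hence $O_v$ is conditionally uniform, which proves the claim.

At the end, the frontier is $M=(M_v)$. So $M$ is uniform and independent of $Y_W$, whichever bijections are used.

**Cancelling the relay randomness.** Choose the bijections in reverse order. Suppose the choices at nodes after $v$ give an identity
$$M=\sum_{u\le v}D_uO_u$$
with fixed linear maps $D_u$. Such an identity holds for the last node, because each $M_u$ is part of $O_u$.

If $v$ uses randomness, then (2) gives $x_v\ge R\ge\operatorname{rank}D_v$. Thus $\dim\ker D_v\ge o_v-x_v$. Choose the bijection at $v$ to map every vector $(0,K_v)$ into $\ker D_v$.

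Whether or not $v$ uses randomness, $D_vO_v$ is now a linear function of $A_v$, and hence of the earlier $O_u$. This continues the induction.

We end with $M=DO_s$, where $D$ is onto because $M$ is uniform. Given the actual messages $M$, the source draws $O_s$ uniformly from $D^{-1}(M)$. This is a linear encoder using $f(\mathrm{Out}(s))-R\le\gamma_s$ random symbols. It produces exactly the joint distribution analysed above. ∎

### 3.4 Proof of (c) and of Corollary 2

Subtract $\varepsilon$ from $f$ along a simple directed cycle in its support. At each node of the cycle, $f(\mathrm{Out}(v))$ falls by $\varepsilon$ and $\phi_v(f)$ falls by at most $\varepsilon$. So (1) is preserved, and any secure flow can be made acyclic. When $\gamma_v=0$ for all $v\ne s$, condition (1) implies (2). Part (c) now follows from (a) and (b).

For Corollary 2, take optimal flows in the definitions of the $\Theta_j$, cancel their cycles, and concatenate them. For $R\le\min_j\Theta_j$, the result satisfies (1) and (2). So (b) gives achievability.

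Conversely, $v_j$ can decode at least as reliably as $v_L$, by simulating the rest of the network with the best fixed value of the remaining randomness. Apply (a) to $G_1,\dots,G_j$ with the deterministic destination $v_j$. By induction on $i$, every secure flow has $\phi_{v_i}(f)\le\Theta_i$. Hence $R\le\Theta_j$. ∎

## 4. The outer bound of Theorem 3

In this section $\sigma=\sigma^+$, and $\lesssim$ means $\le$ up to $o(n)$. Let $Y_j$ be all symbols sent in hop $j$. Let $O_S$ be all symbols leaving a node set $S$.

**A random wiretap set.** Fix any $r_1$ edges in each bundle of hop 1. Independently for each $1\le j<L$, do the following.

1. Choose a uniformly random set $T_j\subseteq V_j$ of size $(1-\sigma_j)b_j$, which is an integer. Tap all edges leaving $T_j$.
2. Each node of $V_{j+1}$ has $\sigma_jb_jk_{j+1}\ge m_{j+1}$ other incoming edges. Leave a uniformly random $m_{j+1}$ of them untapped, and tap the rest.

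The resulting set is admissible. Let $Z_j$ be the symbols tapped in hops $1,\dots,j$. Information quantities are computed for fixed choices, and $\mathbb E$ averages over the choices. Put $h_j=\mathbb EH(Y_j\mid Z_j)$.

**A basic inequality.** Let $M'$ be a collection of messages of total rate $R'$, and let $Z$ be part of an admissible view. If $M'\to A\to(Y_{j+1},Z)$ is a Markov chain, then
$$nR'\lesssim I(M';Y_{j+1}\mid Z)\le I(A;Y_{j+1}\mid Z). \tag{6}$$
The first step uses secrecy and $H(M'\mid Y_{j+1})=o(n)$. The latter follows from Fano's inequality, because the decoded messages are functions of $Y_{j+1}$ and of independent downstream randomness.

Take $A$ to be the output of source $\alpha$, with $j=1$ and $Z=Z_1$. This gives $nR_\alpha\lesssim H(A\mid Z_1)\le nP$.

Secrecy and Fano's inequality at the terminals also give $R^\beta\le m_L$ and $nR\lesssim h_L$.

**One layer.** Fix $1\le j<L$. Let $Q$ be either $Y_j$ or $(Y_j,K_{V_j})$, and define
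$$\psi_j(Q)=\mathbb E\,I(Q;Y_{j+1}\mid O_{T_j},Z_j).$$
Given $Q$, the variable $Z_j$ is determined and the outputs $O_v$, $v\in V_j$, are independent. Therefore
$$F(S):=I(Q;O_S\mid Z_j)=H(O_S\mid Z_j)-\sum_{v\in S}H(O_v\mid Q)$$
is submodular on the subsets of $V_j$. Since $\psi_j(Q)=\mathbb E[F(V_j)-F(T_j)]$, inequality (4) gives
$$\psi_j(Q)\le\sigma_j\,\mathbb EI(Q;Y_{j+1}\mid Z_j)\le\sigma_j\,\mathbb EH(Q\mid Z_j). \tag{7}$$
Inequality (6) with $A=Y_j$ gives
$$nR\lesssim\psi_j(Y_j). \tag{8}$$

For the second choice of $Q$, we have $\psi_j(Y_j,K_{V_j})=\mathbb EH(Y_{j+1}\mid O_{T_j},Z_j)$. Given $T_j$, each remaining edge of hop $j+1$ stays untapped with probability $\rho_{j+1}/\sigma_j$. Apply (4) to the conditional entropy of these edges. Together with a count of the untapped edges, this gives
$$h_{j+1}\le\min\Big\{nb_{j+1}m_{j+1},\ \frac{\rho_{j+1}}{\sigma_j}\psi_j(Y_j,K_{V_j})\Big\}. \tag{9}$$

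**Induction.** We claim that, for $1\le j<L$,
$$\psi_j(Y_j)\lesssim n\sigma_j\Phi_j,\qquad \psi_j(Y_j,K_{V_j})\lesssim n\sigma_j(\Phi_j+b_j\gamma_j). \tag{10}$$
If (10) holds for $j$, then (9) gives $h_{j+1}\lesssim n\Phi_{j+1}$. If $j+1<L$, inequality (7) then gives (10) for $j+1$.

Together with (8) and $nR\lesssim h_L$, this proves $R\le\sigma_j\Phi_j$ for all $j$. It remains to prove (10) for $j=1$.

**The first layer.** Write $T=T_1$ and $\psi=\psi_1(Q)$. Let $g=0$ for the first choice of $Q$, and $g=\gamma_1$ for the second. We may assume $g<\infty$.

If $\sigma_1=1$, the claim follows from (7), since $H(Q\mid Z_1)\le n(aP+b_1g)$.

Otherwise, let $J=\{\alpha:R_\alpha>\sigma_1P\}$ and $R_J=\sum_{\alpha\in J}R_\alpha$. Let $A$ be everything sent by the sources in $J$. Since $A$ is part of $Q$, the chain rule gives
$$I(Q;Y_2\mid Z_1)=I(A;Y_2\mid Z_1)+\mathbb EI(Q;O_T\mid A,Z_1)+\mathbb EI(Q;Y_2\mid A,O_T,Z_1).$$
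We bound the three terms.

- The first is at most $H(A\mid Z_1)\le n|J|P$.
- The output $O_T$ depends on $Q$ only through the part $Q_T$ held by the nodes of $T$. So the second term is at most
$$\mathbb EH(Q_T\mid A,Z_1)\le n(1-\sigma_1)\big((a-|J|)P+b_1g\big).$$
- The third equals $\psi-\mathbb EI(A;Y_2\mid O_T,Z_1)$. By (6), it is $\lesssim\psi-nR_J$.

By (7), the left side is at least $\psi/\sigma_1$. Rearranging,
$$\frac{1-\sigma_1}{\sigma_1}\,\psi\lesssim n\Big[(1-\sigma_1)(aP+b_1g)-(R_J-\sigma_1|J|P)\Big]=n(1-\sigma_1)(\Phi_1+b_1g).$$
This is (10) for $j=1$. Hence $\mathcal C_{\rm weak}\subseteq\mathcal R(\sigma^+)$. ∎

## 5. The inner bound of Theorem 3

Now let $\sigma=\sigma^-$, and note that $\sigma_j\ge\rho_{j+1}$. Fix a point of $\mathcal R(\sigma)$ with $R>0$.

The region is closed downwards. Its inequalities also remain true when rates and budgets are multiplied by a common factor below 1, or when budgets increase. So we may assume that the rates and the finite budgets are rational. Block lengths are measured in slots and are taken divisible enough that all counts below are integers.

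Define
$$\xi_L=R,\qquad \xi_j=\max\{R/\sigma_j,\ \xi_{j+1}/\rho_{j+1}-b_j\gamma_j\}.$$
Backward induction gives $R\le\xi_j\le\Phi_j$. Using $\sigma_j\ge\rho_{j+1}$, we also have
$$R/\sigma_j\le\xi_j\le\xi_{j+1}/\rho_{j+1}\le\xi_j+b_j\gamma_j. \tag{11}$$
Put $x_v=\xi_j/b_j$ for a relay $v\in V_j$, and $x_\beta=R^\beta$ for a terminal $\beta$. Then $x_w\le m_j$ for all $w\in V_j$ with $j\ge2$.

### 5.1 The relay layers

A *tail code at layer $j$* of block length $n$ is a linear code for hops $j+1,\dots,L$ that respects the capacities and budgets. In it, each $v\in V_j$ is given an input $A_v\in\mathbb F_q^{nx_v}$, and terminal $\beta$ outputs $nR^\beta$ symbols. The joint output $M$ must have two properties.

- **(P1)** $M=\sum_{v\in V_j}D_vA_v$ for fixed linear maps $D_v$, whatever the relay randomness.
- **(P2)** If the inputs are jointly uniform, then $M$ is uniform and independent of any admissible view of hops $j+1,\dots,L$.

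At layer $L$, each terminal simply outputs its input.

Given a tail code at layer $j+1$ of block length $n$, we build one at layer $j$. Write $b=b_j$, $k=k_{j+1}$, $m=m_{j+1}$ and $\kappa=\min(k,m)$, so that $\sigma_j=m/(b\kappa)$. The new block length is $nm$.

Split a $bk\times m$ Vandermonde matrix into $k\times m$ blocks $\Lambda_v$, $v\in V_j$. Node $v$ sends each $w\in V_{j+1}$ an $nx_w\times k$ matrix $Y_{vw}$, one column per edge. This fits because $x_w\le m$.

Node $w$ computes $\sum_vY_{vw}\Lambda_v$. It uses the $m$ columns as its inputs to $m$ copies of the given tail code, each with fresh randomness. By (P1), the joint output is the $nR\times m$ matrix
$$M=\sum_v\Big(\sum_wD_wY_{vw}\Big)\Lambda_v .$$
Each row of $M$ is output by a single terminal.

Factor $\Lambda_v=J_vG_v$ as follows. If $k\le m$, take $J_v=I_k$ and $G_v=\Lambda_v$. Otherwise take $J_v=\Lambda_v$ and $G_v=I_m$. In both cases $J_v$ is a $k\times\kappa$ matrix of rank $\kappa$. Then
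$$M=\sum_vU_vG_v,\qquad U_v=\Big(\sum_wD_wY_{vw}\Big)J_v\in\mathbb F_q^{nR\times\kappa}. \tag{12}$$

By (P2), the map $(A_w)\mapsto\sum_wD_wA_w$ is onto. Hence the map $(Y_{vw})_w\mapsto U_v$ is onto as well. Its domain and range have dimensions
$$nk\xi_{j+1}=\frac{nm}{b}\cdot\frac{\xi_{j+1}}{\rho_{j+1}}\qquad\text{and}\qquad nR\kappa=\frac{nm}{b}\cdot\frac{R}{\sigma_j}.$$
By (11), we can extend this map to a linear bijection
$$(Y_{vw})_w\longleftrightarrow(U_v,N_v,K_v)$$
in which $(U_v,N_v)$ has dimension $nm\xi_j/b$ and $K_v$ has dimension at most $nm\gamma_j$.

Let $(U_v,N_v)$ be the input of $v$. The node draws $K_v$ uniformly and inverts the bijection to obtain its outgoing symbols. Property (P1) is then (12).

For (P2), suppose the inputs are uniform. Then all the $Y_{vw}$ are jointly uniform. At each $w$, at least $m$ of the $bk$ columns are untapped. By extraction, applied row by row, the inputs to the $m$ copies are jointly uniform and independent of the taps in hop $j+1$.

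Conditionally on those taps, the copies are therefore independent runs on uniform inputs. Property (P2) for the copies now gives (P2) for the new code.

### 5.2 The first hop

Take the tail code at layer 1, with $b,m,\kappa,G_v$ as in the last step of its construction. We must deliver jointly uniform inputs $(U_v,N_v)$ for which (12) equals the actual messages.

Each first-hop bundle can deliver $m_1$ symbols per slot. The source sends a uniformly random preimage of these symbols under extraction. Conditionally on all messages and all delivered data, the tapped symbols are uniform. We may therefore treat hop 1 as private. Each source then has total capacity $P$, provided it loads its $b$ bundles equally.

Assign the rows of $M$ belonging to terminal $\beta$ to the sources, in proportion to the rates $R_{\alpha\beta}$. Stack the $G_v$ into a $b\kappa\times m$ matrix $G$. This is either a Vandermonde matrix or a stack of identity matrices. In both cases, any $m$ cyclically consecutive rows of $G$ are independent.

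For a message row $\mu$, let $u\in\mathbb F_q^{b\kappa}$ be the concatenation of the corresponding rows of the $U_v$. We need $u$ to be uniform subject to $uG=\mu$. There are two ways to arrange this.

- **Direct.** The owner of $\mu$ draws $u$ and sends each relay its block. This costs $b\kappa=m/\sigma_1$ symbols.
- **Assisted.** The owner sends the solution $u'$ of $u'G=\mu$ supported on a window of $m$ cyclically consecutive coordinates. This costs $m$ symbols. Any one source sends a uniform $u''$ with $u''G=0$, which costs $m/\sigma_1$ symbols. The relays form $u=u'+u''$. We use all $b\kappa$ windows equally often, so the owner's bundles are loaded equally.

Source $\alpha$ uses the assisted method for a part of its messages of rate
$$\delta_\alpha=\frac{(R_\alpha-\sigma_1P)^+}{1-\sigma_1}\qquad(\delta_\alpha=0\text{ if }\sigma_1=1).$$
We have $\delta_\alpha\le R_\alpha$ because $R_\alpha\le P$. Also $\sum_\alpha\delta_\alpha=\Delta$. The load that $\alpha$ must carry itself is
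$$(R_\alpha-\delta_\alpha)/\sigma_1+\delta_\alpha=\min(R_\alpha/\sigma_1,\,P)\le P.$$

The remaining load consists of the masks $u''$, of rate $\Delta/\sigma_1$, and the uniform vectors $N_v$, of rate $\xi_1-R/\sigma_1$. These do not depend on the messages. They can be divided among the sources in any rational proportions, with each source's bundles loaded equally. The total load is
$$\frac{R-\Delta}{\sigma_1}+\Delta+\frac{\Delta}{\sigma_1}+\xi_1-\frac R{\sigma_1}=\xi_1+\Delta\le\Phi_1+\Delta=aP.$$
So the remaining load fits in the spare capacity.

The messages are uniform and $G$ has rank $m$, so the delivered inputs are jointly uniform. Property (P1) gives correct decoding, and (P2) gives perfect secrecy. Hence $\mathcal R(\sigma^-)\subseteq\mathcal C_{\rm lin}$.

### 5.3 Comparing the two bounds

For every $t>0$ we have $\max(t,1)/\lceil t\rceil>1/2$. So $\lambda>1/2$.

Take a point of $\mathcal R(\sigma^+)$ and multiply it by $\lambda$. We have
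$$(\lambda R_\alpha-\sigma_1^-P)^+\le(R_\alpha-\sigma_1^+P)^+,$$
and the right side vanishes if $\sigma_1^+=1$. So $\Delta$, computed for the scaled point with $\sigma^-$, is no larger than before. Consequently no $\Phi_j$ decreases. Since $\lambda\sigma_j^+\le\sigma_j^-$, the scaled point lies in $\mathcal R(\sigma^-)$.

It remains to prove the statement on equality. Under (i) or (ii), $\sigma_j^-=\sigma_j^+$. Under (iii), the region is the same for either value of $\sigma_j$, for two reasons.

- If $a=1$, the constraint $R\le\sigma_1\Phi_1$ is equivalent to $R\le\sigma_1P$ and forces $\Delta=0$. So we may set $\Phi_1=P$.
- If $\gamma_j=0$, the constraint at layer $j$ follows from the next one, because $R\le\Phi_{j+1}\le\rho_{j+1}\Phi_j\le\sigma_j^-\Phi_j$.

This completes the proof of Theorem 3. ∎

## 6. Consequences for the formulas of Cai and Hayashi

With one source and deterministic relays, Theorem 3 reduces to Theorem 6 of [1].

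For $L=2$ and $k_2\mid r_2$, we have $\sigma_1=\rho_2$, so the region does not depend on $\gamma_1$. This recovers their Theorems 7 and 10.

Their three other layered formulas need correction.

**Theorems 8 and 11 of [1] can overstate the capacity.** Take one source and unlimited relay randomness. Let $(b_1,b_2,b_3)=(2,1,1)$ and
$$(k_1,r_1)=(1,0),\qquad(k_2,r_2)=(2,2),\qquad(k_3,r_3)=(2,0).$$
Those theorems give capacity 2. However, Eve can tap both edges leaving one first-layer relay, and the other relay is fed by a single unit edge. The capacity is 1, as (3) states.

**Theorem 9 of [1] can understate the region.** Take two sources, one deterministic relay and one terminal, with $(k_1,r_1)=(1,0)$ and $(k_2,r_2)=(2,1)$. That theorem bounds the rate of each source by $1/2$.

Let source 1 send a message bit $M$, and let source 2 send a random bit $K$. The relay sends $K$ and $M+K$. This is perfectly secret and gives source 1 rate 1. Theorem 3 gives the true region, $R_1+R_2\le1$.

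**What remains open.** If some relay layer satisfies none of (i)–(iii), Theorem 3 in general determines the region only within the factor $\lambda$. For arbitrary topologies with randomness at arbitrary relays, Theorem 1 gives inner and outer bounds that need not coincide.
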